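\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Asymptotic Equivalence of\\ Locally Stationary Processes and Bivariate White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Gaussian locally stationary time series whose time-varying spectral density $f$ has Sobolev smoothness $s$. Butucea, Meister and Rohde showed for $s>10$ that this experiment is asymptotically equivalent to bivariate Gaussian white noise with drift $\log f$. We give a short, self-contained proof which works for all $s>4$ and provides explicit Markov kernels. The data are whitened at a randomly perturbed pilot estimate. The perturbation then acts as a prior in an exponential family that does not depend on $f$, and the Gaussian Poincar\'e inequality separates a Gaussian shift from an ancillary remainder. No central limit theorem, coupling or circulant approximation is used.
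\end{abstract}

\section{Introduction}

Let a centered Gaussian time series of length $n$ be observed, with the covariances
\[
\theta(f)_{q,q'}\,=\,\int_{-\pi}^{\pi}e^{i(q-q')x}\,f\big(\min\{q,q'\}/n,\,x\big)\,dx\,,\qquad q,q'=0,\dots,n-1\,.
\]
The unknown time-varying spectral density $f$ ranges over a Sobolev class $W(s,L,\rho)$, which is defined in Section~\ref{S:class}. This gives the experiment
\[
\mathcal A_n\,:=\,\big(\R^n,\mathfrak B(\R^n),\{\N(0,\theta(f)):f\in W(s,L,\rho)\}\big)\,.
\]
In the competing experiment $\mathcal A_n^*$ one observes, with a Brownian sheet $B$,
\[
dY(t,x)\,=\,\log f(t,x)\,dt\,dx\,+\,2\sqrt{\pi/n}\;dB(t,x)\,,\qquad (t,x)\in[0,1]\times[-\pi,\pi]\,.
\]
The main theorem of \citet{BMR} (Theorem 5; we use the numbering of the arXiv version) states that $\mathcal A_n$ and $\mathcal A_n^*$ are asymptotically equivalent if $s>10$. The present paper has two aims:
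\begin{itemize}
\item[(i)] to bound the Le Cam distance from a Gaussian shift by an elementary inequality, for experiments whose data can be recentered at a given parameter value (Theorem~\ref{T:scheme});
\item[(ii)] to deduce the equivalence of $\mathcal A_n$ and $\mathcal A_n^*$ for all $s>4$ (Theorem~\ref{T:main}).
\end{itemize}

For experiments $\mathcal P=(P_\vartheta)$ and $\mathcal Q=(Q_\vartheta)$, the deficiency $\delta(\mathcal P,\mathcal Q)$ is the infimum of $\sup_\vartheta\TV(\kappa P_\vartheta,Q_\vartheta)$ over all Markov kernels $\kappa$, where $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. The distance $\Delta(\mathcal P,\mathcal Q)$ of \citet{LC64} is the larger of the two deficiencies, and asymptotic equivalence means that it tends to zero. Such results are available for regression \citep{BL96,R08}, density estimation \citep{N96}, generalized linear models \citep{GN98}, stationary Gaussian series \citep{GNZ10} and additive regression \citep{JMR26}, among others. Local stationarity in the present sense is due to \citet{D96,D97}.

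The only earlier proof of the theorem that we know is that of \citet{BMR}. It localizes both experiments and derives a high-dimensional central limit theorem in total variation from an Edgeworth expansion of growing order. It then links the two sides through circulant-type matrices and two experiments with GOE noise. We keep three of its ideas: localization by a deliberately contaminated pilot estimator, linearization of the precision matrix, and approximate multiplicativity of the map from functions to matrices. All statements that we need about them are proved below.

What is different here is that the contamination is used a second time, as a prior distribution. We therefore need normality only for a posterior, whose density is explicit, and never for the sampling distribution of a statistic. This removes the central limit theorem, and the white noise model needs no localization. Related ideas are classical. Posterior and sampling distributions of pivots agree in location and scale models \citep{P39}, and Gaussian posteriors and one-step estimators are central to \citet{LC86}. Posteriors have been compared with Gaussian laws through the relative Fisher information by \citet{De19} and \citet{KGB25}; see \citet{FGRS22} for exponential families. Our $\cos^2$ prior is familiar from the van Trees inequality \citep{T09}. The matrix estimates are variants of standard Toeplitz calculus \citep{KMS53,W76,D00}.

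Section~\ref{S:scheme} treats (i) and Section~\ref{S:LSP} treats (ii). The four lemmata are proved in Appendices~\ref{A:matrix} and~\ref{A:proofs}. Appendix~\ref{A:general}, which is not needed for the main theorem, shows that the method also yields the global Gaussian approximation of \citet{BMR} for general covariance models.

We write $|\cdot|$, $\|\cdot\|_{sp}$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norm. We use Le Cam's inequality $\TV^2(P,Q)\le 1-(\int\sqrt{dP\,dQ})^2$. For positive definite matrices it gives
\begin{equation}\label{eq:gauss}
\TV\big(\N(0,\Sigma),\N(0,\Sigma')\big)\,\le\,\|\Sigma^{-1}\|_{sp}\,\|\Sigma'-\Sigma\|_F\,.
\end{equation}
Indeed, if $\lambda_j$ are the eigenvalues of $\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}$, then $\TV^2\le1-\prod_j\frac{2\sqrt{\lambda_j}}{1+\lambda_j}\le\sum_j(1-\lambda_j)^2$.

\section{Gaussianization by Random Recentering}\label{S:scheme}

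Let $\mathcal X$ be an experiment in which $X\in\R^n$ with law $P_\vartheta$ is observed, and let $\alpha_\vartheta\in\R^K$ be a function of the parameter. We compare $\mathcal X$ with the experiment $\mathcal G$ of observing a $\N(\alpha_\vartheta,I_K)$ vector.

\subsection{Localization with Bounded Noise}

Fix $\beta>0$. Let $h$ be independent of $X$, with values in the cube $H:=[-\beta,\beta]^K$ and the density
\[
p(h)\,:=\,\prod_{\ell=1}^K\frac1\beta\cos^2\Big(\frac{\pi h_\ell}{2\beta}\Big)\,,\qquad h\in H\,.
\]
Extended by zero, $\sqrt p$ is Lipschitz on $\R^K$, and direct integration gives
\begin{equation}\label{eq:fisher}
\E\big[\nabla\log p(h)\,\nabla\log p(h)^\top\big]\,=\,(\pi/\beta)^2\,I_K\,.
\end{equation}
In the experiment $\mathcal X'$ one observes $(C,X)$, where $C:=\alpha_\vartheta-h$. The additional observation carries little information when $\beta$ is large. The following is a variant of the argument in Section 2.2 of \citet{BMR}.

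\begin{lem}\label{L:loc}
For every estimator $\hat\alpha=\hat\alpha(X)$ we have $\Delta(\mathcal X,\mathcal X')\le\frac{\pi}{2\beta}\sup_\vartheta\E_\vartheta|\hat\alpha-\alpha_\vartheta|$.
\end{lem}

\subsection{Recentering}

Let $\Phi_c$, $c\in\R^K$, be known invertible $n\times n$-matrices, measurable in $c$. They are meant to move the parameter by $-c$, so that the conditional law of $\Phi_CX$ given $h$ depends essentially only on $\alpha_\vartheta-C=h$. We approximate this law by a member of an exponential family
\[
Q_h(dv)\,=\,\exp\{h^\top T(v)-\psi(h)\}\,Q_0(dv)\,,\qquad h\in H\,,
\]
on $\R^n$. The family does not depend on $\vartheta$, and we assume that $H$ lies in the interior of its natural parameter set. Put $m(h):=\nabla\psi(h)=\int T\,dQ_h$.

Let $V$ have the conditional law $Q_h$ given $h$, and let $\mathcal X''$ be the experiment of observing $(C,V)$. Observing $(C,X)$ is equivalent to observing $(C,\Phi_CX)$. Conditioning on $h$ therefore gives
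\begin{equation}\label{eq:eta}
\Delta(\mathcal X',\mathcal X'')\,\le\,\eta\,:=\,\sup_\vartheta\int\TV\big(\Law_\vartheta(\Phi_{\alpha_\vartheta-h}X),\,Q_h\big)\,p(h)\,dh\,.
\end{equation}

\subsection{Splitting off an Ancillary Statistic}

The joint law of $(h,V)$ is free of $\vartheta$. If $T$ is nearly unbiased for $h$, then the posterior of $h$ given $V$ is nearly $\N(T(V),I_K)$, in the following sense.

\begin{lem}\label{L:post}
It holds that
\[
\TV\big(\Law(T(V)-h,\,V),\ \N(0,I_K)\otimes\Law(V)\big)\,\le\,\frac{\pi\sqrt K}{2\beta}+\frac12\big(\E|m(h)-h|^2\big)^{1/2}.
\]
\end{lem}

Now apply the bijection $(C,V)\mapsto(C+T(V),V)$ to the data of $\mathcal X''$, and note that
\[
C+T(V)\,=\,\alpha_\vartheta+\big(T(V)-h\big)\,.
\]
Up to the error in Lemma~\ref{L:post}, the transformed data consist of a $\N(\alpha_\vartheta,I_K)$ vector and an independent vector $V$ whose law is known. The latter can be discarded or simulated, so the same error bounds $\Delta(\mathcal X'',\mathcal G)$. With Lemma~\ref{L:loc} and \eqref{eq:eta} we obtain the following result.

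\begin{theo}\label{T:scheme}
For any choice of $\beta$, $\hat\alpha$, $(\Phi_c)$ and $(Q_h)$ as above,
\[
\Delta(\mathcal X,\mathcal G)\,\le\,\frac{\pi}{2\beta}\Big(\sqrt K+\sup_\vartheta\E_\vartheta|\hat\alpha-\alpha_\vartheta|\Big)\,+\,\eta\,+\,\frac12\big(\E|m(h)-h|^2\big)^{1/2}.
\]
\end{theo}

The kernels which achieve this bound can be read off from the proofs. Given $X$, draw $h$, put $\hat C=\hat\alpha(X)-h$ and return $\hat C+T(\Phi_{\hat C}X)$. Given the Gaussian vector $Z$, draw $V$ from $\int Q_h\,p(h)\,dh$ and return $\Phi_{Z-T(V)}^{-1}V$.

\section{Asymptotic Equivalence of the Time Series and the White Noise Model}\label{S:LSP}

\subsection{Time-Varying Spectral Densities}\label{S:class}

Functions of $(t,x)$ are taken to be $1$-periodic in $t$ and $2\pi$-periodic in $x$. We write $a=\sum_{j,k\in\mathbb Z}a_{jk}e_{jk}$ with $e_{jk}(t,x)=e^{2\pi ijt+ikx}$, and
\[
\langle a,b\rangle:=\frac1{2\pi}\int_0^1\!\!\int_{-\pi}^\pi ab\,dx\,dt\,,\qquad \|a\|_2^2:=\sum_{j,k}|a_{jk}|^2,\qquad \|a\|_*:=\sum_{j,k}w_{jk}|a_{jk}|\,,
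\]
where $w_{jk}:=1+|j|+|k|$. A \emph{symbol} is a real continuous function $a$, even in $x$, with $\|a\|_*<\infty$. Since $w_{j+j',k+k'}\le w_{jk}w_{j'k'}$, we have $\|ab\|_*\le\|a\|_*\|b\|_*$. Hence $\|e^a-1\|_*\le e^{\|a\|_*}-1$. Also $\|a\|_\infty\le\|a\|_*$.

For $L>0$ and $\rho\in(0,1)$, the class $W(s,L,\rho)$ consists of the real continuous functions $f$, even in $x$, with
\[
\rho\le f\le1/\rho\qquad\text{and}\qquad 2\pi\sum_{j,k}(j^2+k^2)^s|f_{jk}|^2\le L\,.
\]
This is the class of \citet{BMR}, written in complex coefficients. It shrinks as $s$ grows, so we may and do assume $4<s\le5$. In this section, $\lesssim$ hides constants which depend only on $(s,L,\rho)$, and $n$ exceeds a threshold which depends only on $(s,L,\rho)$. We put $g:=\log f$, and $a_N$ denotes the Fourier sum of $a$ over $|j|,|k|\le N$.

\begin{lem}\label{L:log}
For $f\in W(s,L,\rho)$, $a\in\{f,g\}$ and $N\ge1$,
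\[
\|a\|_*\lesssim1\,,\qquad\|a-a_N\|_2\lesssim N^{-s},\qquad\|a-a_N\|_*\lesssim N^{2-s}.
\]
\end{lem}

\subsection{Matrices Attached to Symbols}

For a symbol $a$, let $M(a):=\theta(a)/(2\pi)$. This matrix is real, symmetric and linear in $a$, and $M(1)=I_n$. After division by $\sqrt{2\pi}$, the observation in $\mathcal A_n$ is $X\sim\N(0,M(f))$.

\begin{lem}\label{L:matrix}
Let $a$, $b$ and $u$ be symbols.
\begin{itemize}
\item[(a)] $\|M(a)\|_{sp}\le\|a\|_*$ and $\|M(a)M(b)-M(ab)\|_F\le3\|a\|_*\|b\|_*$.
\item[(b)] $|\tr(M(a)M(b))-n\langle a,b\rangle|\le\|a\|_*\|b\|_*$. In particular, $\|M(a)\|_F\le\sqrt n\,\|a\|_2+\|a\|_*$.
\item[(c)] If $\|u\|_*\le R$ and $n\ge n_0(R)$, then all eigenvalues of $M(e^u)$ are at least $e^{-R}/2$, and
\[
\big\|M(e^u)^{-1/2}\,M(e^ua)\,M(e^u)^{-1/2}-M(a)\big\|_F\,\le\,C_R\,\|a\|_*
\]
with a constant $C_R$ depending only on $R$.
\end{itemize}
\end{lem}

Taking $u=g$ in (c) shows that $M(f)$ is positive definite for large $n$, so that $\mathcal A_n$ is well defined.

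\subsection{Reduction of the White Noise Model}

We choose
\[
N:=\lceil n^{1/(s+4)}\rceil\,,\qquad K:=(2N+1)(N+1)\,,\qquad \eps:=(K^2/\sqrt n)^{1/3},\qquad\beta:=\sqrt K/\eps\,.
\]
Then $\eps\asymp n^{-(s-4)/(6s+24)}\to0$ and $K\beta^2/\sqrt n=\eps$. Since $N^2\le\sqrt n$ and $\sqrt n\,N^{-s}\le N^4/\sqrt n\le\eps$, Lemma~\ref{L:log} gives
\begin{equation}\label{eq:tail}
\sqrt n\,\|a-a_N\|_2+\|a-a_N\|_*\,\lesssim\,\eps\,,\qquad a\in\{f,g\}\,.
\end{equation}
Let $\varphi_1,\dots,\varphi_K$ be the products of one of the functions $1$, $\sqrt2\cos(2\pi jt)$, $\sqrt2\sin(2\pi jt)$ with one of the functions $1$, $\sqrt2\cos(kx)$, where $1\le j,k\le N$. They are orthonormal for $\langle\cdot,\cdot\rangle$ and bounded by $2$. Define
\[
\alpha(a):=\sqrt{n/2}\,\big(\langle a,\varphi_\ell\rangle\big)_{\ell\le K}\,,\qquad u_c:=\sqrt{2/n}\,\sum_{\ell=1}^Kc_\ell\varphi_\ell\,,\quad c\in\R^K.
\]
Thus $\alpha(u_c)=c$, and $u_{\alpha(a)}=a_N$ for every symbol $a$. By the Cauchy--Schwarz inequality,
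\begin{equation}\label{eq:uc}
\|u_c\|_2=\sqrt{2/n}\,|c|\,,\qquad\|u_c\|_*\le(2N+1)^2\|u_c\|_2\lesssim K|c|/\sqrt n\,.
\end{equation}

Replace the drift $g$ in $\mathcal A_n^*$ by $g_N$. By the Cameron--Martin formula, the Kullback--Leibler divergence between the two laws is $\frac n4\|g-g_N\|_2^2\lesssim\eps^2$. After this replacement the vector $\big(\frac1{2\pi}\sqrt{n/2}\iint\varphi_\ell\,dY\big)_{\ell\le K}$ is sufficient, and its law is $\N(\alpha(g),I_K)$. Writing $\mathcal G_n$ for the experiment of observing this vector, Pinsker's inequality gives
\begin{equation}\label{eq:white}
\Delta(\mathcal A_n^*,\mathcal G_n)\,\lesssim\,\eps\,.
\end{equation}
It remains to apply Theorem~\ref{T:scheme} to $\mathcal A_n$, with $\alpha_f:=\alpha(g)$.

\subsection{The Pilot Estimator}

For a symmetric matrix $D$, define $\tau(D)\in\R^K$ by $c^\top\tau(D)=\frac12\tr(M(u_c)D)$ for all $c\in\R^K$. Note that $c^\top\alpha(a)=\frac n2\langle u_c,a\rangle$. For $|c|=1$, \eqref{eq:uc} and Lemma~\ref{L:matrix}(b) give $\|u_c\|_*\lesssim\eps$ and $\|M(u_c)\|_F\lesssim1$. Taking the supremum over these $c$, and using Lemma~\ref{L:matrix}(b) once more, we find
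\begin{equation}\label{eq:tau}
|\tau(D)|\lesssim\|D\|_F\,,\qquad|\tau(M(a))-\alpha(a)|\lesssim\eps\,\|a\|_*\,.
\end{equation}
The statistic $\tau(XX^\top)$ has mean $\tau(M(f))$. For $|c|=1$, the variance of $c^\top\tau(XX^\top)$ equals $\frac12\|M(f)^{1/2}M(u_c)M(f)^{1/2}\|_F^2\lesssim1$. By \eqref{eq:tail} and \eqref{eq:tau}, the estimator $\hat f:=u_{\tau(XX^\top)}$ therefore satisfies
\[
\frac n2\,\E_f\|\hat f-f\|_2^2\,=\,\E_f\big|\tau(XX^\top)-\alpha(f)\big|^2+\frac n2\|f-f_N\|_2^2\,\lesssim\,K\,.
\]
Put $\hat\alpha:=\alpha(\log\max\{\hat f,\rho\})$. The map $y\mapsto\log\max\{y,\rho\}$ is $\rho^{-1}$-Lipschitz and takes $f$ to $g$. Bessel's inequality yields
\begin{equation}\label{eq:pilot}
\E_f|\hat\alpha-\alpha(g)|^2\,\lesssim\,K\,.
\end{equation}

\subsection{The Whitened Time Series}

For $h\in H$ we have $\|u_h\|_*\lesssim K^{3/2}\beta/\sqrt n\le\eps$ by \eqref{eq:uc}, and hence $\|M(u_h)\|_{sp}\le1/2$. We take
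\[
Q_h:=\N(0,\Sigma_h)\,,\qquad\Sigma_h:=\big(I_n-M(u_h)\big)^{-1}.
\]
The density of $Q_h$ with respect to $Q_0$ is proportional to $\exp\{\frac12v^\top M(u_h)v\}$. So this is an exponential family as in Section~\ref{S:scheme}, with $T(v)=\tau(vv^\top-I_n)$ and $m(h)=\tau(\Sigma_h-I_n)$.

All remaining errors will be bounded by $r(h):=\eps+\sqrt n\,\|u_h^2\|_2$. For random $h$, the value $u_h(t,x)$ is a sum of $K$ independent centered variables, each bounded by $\beta\sqrt{8/n}$. Its fourth moment is thus at most $3(8K\beta^2/n)^2=192\,\eps^2/n$, and
\begin{equation}\label{eq:r}
\E\,r(h)^2\,\lesssim\,\eps^2.
\end{equation}
Since $\Sigma_h=I_n+M(u_h)+M(u_h)^2\Sigma_h$, parts (a) and (b) of Lemma~\ref{L:matrix} give
\begin{equation}\label{eq:Sigma}
\|\Sigma_h-I_n-M(u_h)\|_F\,\le\,2\|M(u_h^2)\|_F+6\|u_h\|_*^2\,\lesssim\,r(h)\,.
\end{equation}
Together with \eqref{eq:tau} and $\alpha(u_h)=h$, this shows that
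\begin{equation}\label{eq:bias}
|m(h)-h|\,\lesssim\,r(h)\,.
\end{equation}

Finally, let $\Phi_c:=M(e^{u_c})^{-1/2}$ if $M(e^{u_c})$ is positive definite, and $\Phi_c:=I_n$ otherwise. Fix $h\in H$ and put $c=\alpha(g)-h$. Then $u_c=g_N-u_h$, so $\|u_c\|_*\lesssim1$ and Lemma~\ref{L:matrix}(c) applies to $u_c$. Write
\[
f=e^{u_c}(1+d)\,,\qquad d:=\exp(u_h+g-g_N)-1\,.
\]
By \eqref{eq:tail} we have $\|d\|_*\lesssim\eps$, and Taylor's formula gives $|d-u_h|\lesssim u_h^2+|g-g_N|$ pointwise. Hence $\|M(d)-M(u_h)\|_F\lesssim r(h)$ by Lemma~\ref{L:matrix}(b) and \eqref{eq:tail}. The covariance matrix of $\Phi_cX$ equals $I_n+\Phi_cM(e^{u_c}d)\Phi_c$. Its Frobenius distance from $\Sigma_h$ is at most
\[
\|\Phi_cM(e^{u_c}d)\Phi_c-M(d)\|_F+\|M(d)-M(u_h)\|_F+\|I_n+M(u_h)-\Sigma_h\|_F\,\lesssim\,r(h)\,,
\]
by Lemma~\ref{L:matrix}(c) and \eqref{eq:Sigma}. As $\|\Sigma_h^{-1}\|_{sp}\le3/2$, the bounds \eqref{eq:gauss} and \eqref{eq:r} show that $\eta\lesssim\eps$.

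The first term in Theorem~\ref{T:scheme} is $\lesssim\sqrt K/\beta=\eps$ by \eqref{eq:pilot}, and the last one is $\lesssim\eps$ by \eqref{eq:bias} and \eqref{eq:r}. Therefore $\Delta(\mathcal A_n,\mathcal G_n)\lesssim\eps$. In view of \eqref{eq:white}, we have proved the main theorem.

\begin{theo}\label{T:main}
Let $s>4$, $L>0$ and $\rho\in(0,1)$. The locally stationary experiment $\mathcal A_n$ and the white noise experiment $\mathcal A_n^*$, both indexed by $W(s,L,\rho)$, are asymptotically equivalent. More precisely, with $\sigma=\min\{s,5\}$,
\[
\Delta(\mathcal A_n,\mathcal A_n^*)\,=\,\mathcal O\big(n^{-(\sigma-4)/(6\sigma+24)}\big)\,.
\]
\end{theo}

\begin{rem}
By \eqref{eq:gauss}, the equivalence persists if $\theta(f)$ is replaced by covariance matrices whose Frobenius distance from $\theta(f)$ tends to zero uniformly in $f$. We do not claim that the condition $s>4$ or the rate is sharp.
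\end{rem}

\appendix

\section{Weighted Shift Matrices}\label{A:matrix}

\noindent{\it Proof of Lemma~\ref{L:matrix}}: Let $U_{jk}$ be the unitary operator on $\ell_2(\mathbb Z)$ whose only nonzero entries are
\[
(U_{jk})_{q,q+k}\,=\,\exp\big(2\pi ij\min\{q,q+k\}/n\big)\,,\qquad q\in\mathbb Z\,,
\]
and put $U(a):=\sum_{j,k}a_{jk}U_{jk}$. The entries of $U(a)$ are given by the formula for $\theta(a)/(2\pi)$, now for all $q,q'\in\mathbb Z$. So $U(a)$ is self-adjoint for every symbol $a$, and $M(a)=\Pi U(a)\Pi$, where $\Pi$ is the projection onto the coordinates $0,\dots,n-1$. Clearly $\|M(a)\|_{sp}\le\|U(a)\|_{sp}\le\|a\|_*$.

(a) The operators $U_{jk}U_{j'k'}$ and $U_{j+j',k+k'}$ are both supported on the entries $(q,q+k+k')$. The three minima which occur in such an entry lie within distance $|k|+|k'|$ of each other. The two phases therefore differ by at most $y:=2\pi(|j|+|j'|)(|k|+|k'|)/n$. Consequently,
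\[
\|U_{jk}U_{j'k'}-U_{j+j',k+k'}\|_{sp}\,\le\,\min\{2,y\}\,\le\,\sqrt{2y}\,\le\,2n^{-1/2}w_{jk}w_{j'k'}\,.
\]
Summation gives
\begin{equation}\label{eq:U}
\|U(a)U(b)-U(ab)\|_{sp}\,\le\,2n^{-1/2}\|a\|_*\|b\|_*\,.
\end{equation}
Next, $\Pi U_{jk}(I-\Pi)$ has at most $|k|$ nonzero entries, each of modulus one. Hence $\|\Pi U(a)(I-\Pi)\|_F\le\|a\|_*$. Now
\[
M(ab)-M(a)M(b)\,=\,\Pi\{U(ab)-U(a)U(b)\}\Pi\,+\,\Pi U(a)(I-\Pi)U(b)\Pi\,.
\]
The first term has rank at most $n$, so its Frobenius norm is at most $2\|a\|_*\|b\|_*$ by \eqref{eq:U}. That of the second is at most $\|a\|_*\|b\|_*$.

(b) By bilinearity it suffices to treat $a=e_{jk}$ and $b=e_{j'k'}$. Both the trace and $\langle a,b\rangle$ vanish unless $k'=-k$. In that case $n\langle a,b\rangle=n\mathbf 1\{j+j'=0\}$, and the trace equals $\sum_{0\le q<n-|k|}e^{2\pi i(j+j')q/n}$. Extending the sum to $0\le q<n$ changes it by at most $|k|$ and gives $n\mathbf 1\{n\text{ divides }j+j'\}$. This differs from $n\mathbf 1\{j+j'=0\}$ by at most $|j+j'|$. The total error is at most $|k|+|j|+|j'|\le w_{jk}w_{j'k'}$.

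(c) Put $b=e^{u/2}$, so that $\|b\|_*$ and $\|1/b\|_*$ are at most $e^{R/2}$. For a unit vector $y$, \eqref{eq:U} gives
\[
e^{R/2}|U(b)y|\ge|U(1/b)U(b)y|\ge1-2e^Rn^{-1/2},\qquad y^\top U(b^2)y\ge|U(b)y|^2-2e^Rn^{-1/2}.
\]
Thus the eigenvalues of $M(e^u)$ are at least $e^{-R}/2$ for $n\ge n_0(R)$. The same holds for $M(b)$, since $\|u/2\|_*\le R$.

In the rest of the proof, constants depend only on $R$. Let $S=M(b^2)^{1/2}$ and $D=S-M(b)$. Then $SD+DM(b)=M(b^2)-M(b)^2$. Taking the Frobenius inner product with $D$ and using (a), we get
\[
\lambda_{\min}(S)\,\|D\|_F^2\,\le\,\tr(DSD)+\tr(DM(b)D)\,\le\,3e^R\,\|D\|_F\,,
\]
so $\|D\|_F\lesssim1$. It follows that $\|SM(a)S-M(b)M(a)M(b)\|_F\lesssim\|M(a)\|_{sp}\le\|a\|_*$. Two applications of (a) give $\|M(b)M(a)M(b)-M(b^2a)\|_F\lesssim\|a\|_*$. Hence $\|SM(a)S-M(e^ua)\|_F\lesssim\|a\|_*$, and multiplication by $S^{-1}$ on both sides finishes the proof. \hfill$\square$

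\section{Proofs of the Remaining Lemmata}\label{A:proofs}

\noindent{\it Proof of Lemma~\ref{L:loc}}: One passes from $\mathcal X'$ to $\mathcal X$ by discarding $C$. In the other direction, draw $h$ and form $(\hat\alpha(X)-h,X)$. For $y\in\R^K$, \eqref{eq:fisher} and the Cauchy--Schwarz inequality give
\[
\frac12\int|p(z+y)-p(z)|\,dz\,\le\,\frac12\int|y^\top\nabla p(z)|\,dz\,\le\,\frac{\pi|y|}{2\beta}\,.
\]
Apply this conditionally on $X$ with $y=\hat\alpha(X)-\alpha_\vartheta$, and take the expectation. \hfill$\square$

\bigskip\noindent{\it Proof of Lemma~\ref{L:post}}: We use the Gaussian Poincar\'e inequality: if $\gamma$ is a normal law on $\R^K$ with covariance $I_K$ and $\chi$ is Lipschitz, then $\operatorname{Var}_\gamma(\chi)\le\int|\nabla\chi|^2d\gamma$ \citep[Section 4.1]{BGL14}.

Fix $v$ and let $\gamma=\N(T(v),I_K)$. Given $V=v$, the vector $h$ has a Lebesgue density proportional to $p(h)\exp\{h^\top T(v)-\psi(h)\}$. Its density with respect to $\gamma$ is therefore $\chi^2$, where
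\[
\chi(h)\,=\,\mathrm{const}(v)\cdot\sqrt{p(h)}\,\exp\{|h|^2/4-\psi(h)/2\}
\]
on $H$ and $\chi=0$ elsewhere. The function $\chi$ is Lipschitz, and $2\nabla\chi/\chi=\nabla\log p(h)+h-m(h)$ in the interior of $H$. Since $\int\chi^2d\gamma=1$, the inequalities of Le Cam and Poincar\'e give
\begin{align*}
\TV^2\big(\Law(h\mid V=v),\gamma\big)\,&\le\,1-\Big(\int\chi\,d\gamma\Big)^2\,\le\,\int|\nabla\chi|^2\,d\gamma\\
&=\,\frac14\,\E\big[\,|\nabla\log p(h)+h-m(h)|^2\,\big|\,V=v\big]\,.
\end{align*}
The left side equals the squared distance between $\Law(T(V)-h\mid V=v)$ and $\N(0,I_K)$. Take square roots and average over $v$. The claim follows from the inequalities of Jensen and Minkowski together with \eqref{eq:fisher}. \hfill$\square$

\bigskip\noindent{\it Proof of Lemma~\ref{L:log}}: Let $H^s$ be the periodic Sobolev space with the squared norm $\sum w_{jk}^{2s}|a_{jk}|^2$. The class is bounded in $H^s$. Since $s>4$ we have $\sum w_{jk}^{6-2s}<\infty$, so it is also bounded in $C^3$.

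By the chain rule, each weak derivative of order four of $g$ is a finite sum of products $b\cdot\partial f$. Here $\partial f$ is a derivative of $f$ of order at most four, and $b$ is a polynomial in $1/f$ and the derivatives of $f$ of order at most two. Thus $\partial f$ is bounded in $H^{s-4}$ and $b$ is bounded in $C^1$. Multiplication by $b$ is uniformly bounded on $H^0$ and on $H^1$, hence by interpolation on $H^{s-4}$. As $|g|\le\log(1/\rho)$, we conclude that $g$ is bounded in $H^s$ as well.

The bound on $\|a-a_N\|_2$ is now immediate. The other two follow from the Cauchy--Schwarz inequality, since $\sum_{\max\{|j|,|k|\}>N}w_{jk}^{2-2s}\lesssim N^{4-2s}$. \hfill$\square$

\section{General Covariance Models}\label{A:general}

Let $\Theta_n$ be a set of symmetric $n\times n$-matrices with eigenvalues in $[\rho,1/\rho]$. Let $M_1,\dots,M_K$, $K=K_n$, be symmetric and orthonormal for the Frobenius inner product, with $\max_\ell\|M_\ell\|_{sp}=\mathcal O(n^{-1/2})$. Put
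\[
\Sigma(a):=\sum_\ell a_\ell M_\ell\,,\qquad\alpha_\theta:=\big(\tr(\theta M_\ell)\big)_\ell\,,\qquad J(a):=\tfrac12\big\{\tr\big(M_\ell\Sigma(a)^{-1}M_{\ell'}\Sigma(a)^{-1}\big)\big\}_{\ell,\ell'}\,.
\]
Theorem 2 of \citet{BMR} gives the following equivalence under the condition $K^{10}(\log n)/n\to0$. That theorem also lists several localized intermediate experiments, which do not arise here.

\begin{theo}
If $\sup_{\theta\in\Theta_n}\|\theta-\Sigma(\alpha_\theta)\|_F\to0$ and $K^5/n\to0$, then $\{\N(0,\theta):\theta\in\Theta_n\}$ and $\{\N(\alpha_\theta,J(\alpha_\theta)^{-1}):\theta\in\Theta_n\}$ are asymptotically equivalent.
\end{theo}

\begin{proof}
Let $\eps=(K^5/n)^{1/6}$, $\beta=\sqrt K/\eps$, $R=\sqrt K\beta$ and $\mu=\sqrt{K/n}$, so that $\mu R^2=\eps$. Constants are uniform in $\theta$ and in large $n$. We have $\|\Sigma(y)\|_F=|y|$ and $\|\Sigma(y)\|_{sp}\lesssim\mu|y|$. If $|a-\alpha_\theta|\le R$, the eigenvalues of $\Sigma(a)$ thus lie in $[\rho/2,2/\rho]$, and $\|\Sigma(a)^{-1}-\Sigma(\alpha_\theta)^{-1}\|_{sp}\lesssim\mu R$. From $y^\top J(a)y=\frac12\tr\{(\Sigma(y)\Sigma(a)^{-1})^2\}$ we see that the eigenvalues of $J(a)$ are bounded away from zero and infinity, and that $\|J(a)-J(\alpha_\theta)\|_F\lesssim\sqrt K\mu R\le\eps$.

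By \eqref{eq:gauss} we may replace $\theta$ by $\Sigma(\alpha_\theta)$ in the first experiment. Both experiments then have an unbiased estimator of $\alpha_\theta$ with quadratic risk $\mathcal O(K)$, namely $(X^\top M_\ell X)_\ell$ and the observation itself. By Lemma~\ref{L:loc} we may add to both the observation $a=\alpha_\theta-h'$, where $h'$ is independent with density $p$. Note that $|h'|\le R$. By \eqref{eq:gauss} we may next replace $J(\alpha_\theta)$ by $J(a)$ in the second experiment.

Now condition on $a$, and put
\[
z:=J(a)^{1/2}(\alpha_\theta-a)\,,\qquad A(y):=\Sigma(a)^{-1/2}\,\Sigma\big(J(a)^{-1/2}y\big)\,\Sigma(a)^{-1/2}.
\]
After known invertible affine maps, the two observations have the laws $\N(0,I_n+A(z))$ and $\N(z,I_K)$. Here $|z|\lesssim R$, $\|A(y)\|_F^2=2|y|^2$ and $\|A(y)\|_{sp}\lesssim\mu|y|$. Define $\tau$ by $c^\top\tau(D)=\frac12\tr(A(c)D)$, so that $\tau(A(y))=y$ and $|\tau(D)|\le\|D\|_F$. We apply Theorem~\ref{T:scheme} with the parameter $z$ and
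\[
Q_h=\N\big(0,(I_n-A(h))^{-1}\big)\,,\qquad\hat\alpha(v)=T(v)=\tau(vv^\top-I_n)\,,\qquad\Phi_c=(I_n+A(c))^{-1/2},
\]
setting $\Phi_c=I_n$ where this is undefined. The estimator is unbiased for $z$ with quadratic risk $\mathcal O(K)$. For $h\in H$ and $c=z-h$, the whitened vector has the covariance matrix $I_n+\Phi_cA(h)\Phi_c$, and $\|\Phi_c-I_n\|_{sp}\lesssim\mu R$. Both this covariance matrix and $(I_n-A(h))^{-1}$ are therefore within Frobenius distance $\mathcal O(\mu R^2)=\mathcal O(\eps)$ of $I_n+A(h)$. Hence $\eta\lesssim\eps$ and $|m(h)-h|\lesssim\eps$, and the bound in Theorem~\ref{T:scheme} is $\mathcal O(\eps)$ uniformly in $a$. The kernels described after that theorem are measurable in $a$, and $a$ has the same law in both experiments. Averaging over $a$ completes the proof.
\end{proof}

\end{document}
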